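\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Su}{\mathscr{S}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\St}{St}
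\DeclareMathOperator{\rank}{rank}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\title{$K$-polynomials of arithmetically Cohen-Macaulay varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the twisted $K$-polynomial of an arithmetically Cohen-Macaulay multiprojective variety from both sides, sharply and coefficient by coefficient, in terms of its multidegrees. The support is thereby enclosed between two explicit generalized polymatroids, which coincide for multiplicity-free varieties. We also compute the support from the last syzygies and decide when it is a generalized polymatroid. This answers a question of Castillo, Cid-Ruiz, Mohammadi and Monta\~no for all arithmetically Cohen-Macaulay varieties, over any field. Similar results hold for $K$-classes of varieties with rational singularities.
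\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$ and a subvariety $X$ of codimension $c$ in $\PP=\PP^{m_1}_\kk\times\cdots\times\PP^{m_p}_\kk$, with multihomogeneous coordinate ring $R$. Substituting $t_i=1-z_i$ in the numerator of the Hilbert series of $R$ gives the \emph{twisted $K$-polynomial} $\K(X;\bz)=\sum_\bn c_\bn\bz^\bn$. Its lowest terms have degree $c$, and their coefficients are the multidegrees of $X$. Castillo, Cid-Ruiz, Mohammadi and Monta\~no \cite[Theorem A]{CCMM} proved that the support of $\K(X;\bz)$ is a generalized polymatroid (g-polymatroid) if $X$ is \emph{multiplicity-free}, that is, if no multidegree exceeds $1$. They asked for which varieties this conclusion holds.

Our aim is to remove the restriction on the multidegrees. We keep only one of its consequences, due to Brion \cite{Br03}: $X$ is \emph{arithmetically Cohen-Macaulay} (ACM), meaning that $R$ is Cohen-Macaulay.

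\begin{headthm}\label{thmA}
Let $X\subset\PP$ be an ACM variety over any field, and let $\delta$ be its largest multidegree. For $k\ge1$, let $\G_k$ be the set of $\bn\in\NN^p$ such that
\[
\codim_J(X,\PP)\;\le\;\sum_{j\in J}n_j\;\le\;\rho(J)+k|J|-1
\qquad\text{for all }\ \emptyset\ne J\subseteq[p].
\]
Then each $\G_k$ is a g-polymatroid, and
\[
\G_1\;\subseteq\;\supp\big(\K(X;\bz)\big)\;\subseteq\;\G_\delta .
\]
More precisely, with $u=(1+z_1)\cdots(1+z_p)$, we have the coefficientwise inequalities
\begin{equation}\label{eq_main}
\sum_{\ba\in\B}c_\ba\St_\ba(\bz)\;\le\;(-1)^c\,\K(X;-\bz)\;\le\;\sum_{\ba\in\B}\big(1+u+\cdots+u^{c_\ba-1}\big)\St_\ba(\bz).
\end{equation}
\end{headthm}

The symbols have the following meaning. For $J\subseteq[p]=\{1,\dots,p\}$, the map $\Pi_J$ is the projection to the factors indexed by $J$, and
\[
\codim_J(X,\PP)=\codim\big(\Pi_J(X),\Pi_J(\PP)\big),\qquad \rho(J)=c-\codim_{[p]\setminus J}(X,\PP).
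\]
The set $\B=\{\ba\in\NN^p\mid |\ba|=c,\ c_\ba\ne0\}$ indexes the positive multidegrees. For $\ba\in\B$,
\begin{equation}\label{eq_st}
\St_\ba(\bz)=\bz^\ba\prod_{j\in A(\ba)}(1+z_j),\qquad A(\ba)=\{j\mid \ba+\be_j-\be_i\in\B\text{ for some }i>j\}.
\end{equation}
This is the generating function of a \emph{stalactite} of \cite{CCMM}, in dual coordinates.

For $\delta=1$ the two bounds agree. One recovers \cite[Theorems A and 6.9]{CCMM}, and the cohomological numbers $b_J(X,\PP)$ appearing there receive a closed formula. For arbitrary $\delta$ one gets $\reg(R)\le\delta p-1$, whatever the dimension and the codimension (see Corollary~\ref{cor_reg}).

The next theorem locates the support exactly, and it answers the question of \cite{CCMM} for ACM varieties.

\begin{headthm}\label{thmB}
Let $X\subset\PP$ be an ACM variety over any field. Let $\Sigma\subset\NN^p$ be the set of componentwise maximal shifts in the last module of the minimal free resolution of $R$.
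\begin{enumerate}
\item[(i)] $c_\bn\neq0$ if and only if $\sum_{j\in J}n_j\ge\codim_J(X,\PP)$ for all $J$ and $\bn\le\bs$ for some $\bs\in\Sigma$.
\item[(ii)] $\supp(\K(X;\bz))$ is a g-polymatroid if and only if $\Sigma$ is a polymatroid.
\end{enumerate}
In particular, the support is a g-polymatroid whenever $R$ is Gorenstein.
\end{headthm}

The coefficients $c_\bn$ with $\bn\le\bm=(m_1,\dots,m_p)$ describe the class $[\OO_X]\in K(\PP)$. We write $\Su(X)=\{\bn\le\bm\mid c_\bn\ne0\}$ for its support. For this class, rational singularities can replace the ACM hypothesis, and we can say precisely how much of multiplicity-freeness is needed for the support to be $\G_1$.

Let $F_J\subset\Pi_J(\PP)$ be an irreducible component of a general fiber of $\Pi_{[p]\setminus J}|_X$, and let $d_J=\dim(F_J)$. For $J\neq\emptyset$, call $\bb\in\ZZ_{\ge1}^J$ \emph{critical} if $\sum_{j\in J}b_j=d_J$ and $\sum_{j\in I}b_j>d_I$ for all $\emptyset\ne I\subsetneq J$.

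\begin{headthm}\label{thmC}
Let $X\subset\PP$ be a variety with rational singularities over an algebraically closed field of characteristic zero.
\begin{enumerate}
\item[(i)] The inequalities \eqref{eq_main} hold for the coefficients with $\bn\le\bm$, and $\G_1\subseteq\Su(X)\subseteq\G_\delta$.
\item[(ii)] $\Su(X)$ is a g-polymatroid if and only if its maximal elements form a polymatroid.
\item[(iii)] $\Su(X)=\G_1$ if and only if, for every $J\ne\emptyset$ and every critical $\bb\in\ZZ^J_{\ge1}$, the multidegree of $F_J$ of type $\bb$ equals $1$.
\end{enumerate}
\end{headthm}

The condition in (iii) holds, for example, whenever $\PP=(\PP^1)^p$, however large the multidegrees are. Indeed, a critical vector then forces $F_J=(\PP^1)^J$.

One might hope that the support is a g-polymatroid for every smooth ACM variety, or that a version of Theorem~\ref{thmA} holds for all varieties. Both statements are false, already for $\delta=2$.

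\begin{headthm}\label{thmD}
Let $\kk$ be algebraically closed.
\begin{enumerate}
\item[(i)] For every $\delta$, each inequality in \eqref{eq_main} is an equality for some ACM variety with largest multidegree $\delta$. Both $\G_1$ and $\G_\delta$ occur as supports.
\item[(ii)] There is a smooth ACM fourfold in $(\PP^2)^3$ with multidegrees $1,1,1,1,1,2$ for which the support of $\K(X;\bz)$ is not a g-polymatroid.
\item[(iii)] Up to translation, every finite nonempty antichain in $\NN^p$ is the set of maximal elements of $\supp(\K(X;\bz))$ for an ACM variety $X$ of codimension two.
\item[(iv)] For every $N\ge4$, there is a variety of codimension $N$ in $\PP^{N+1}\times\PP^{N+1}$ with $\delta=2$ whose twisted $K$-polynomial has terms exactly in the total degrees $N,N+1,N+2$ and $2N,2N+1,2N+2$.
\end{enumerate}
\end{headthm}

We now compare these results with earlier work. For multiplicity-free varieties, Knutson \cite{Kn} expressed the $K$-class through a M\"obius function. Eur and Larson \cite{EL} proved a Lorentzian property when the projection to one factor is generically finite. Cid-Ruiz, Matherne and Shapiro \cite{CMS} attached a \emph{cave polynomial} to every polymatroid and showed that its support is a g-polymatroid. Up to signs and duality, this polynomial is $\sum_\ba\St_\ba$.

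Beyond the multiplicity-free case, the signs of the $c_\bn$ were known to alternate for ACM varieties when $p=1$ \cite[Corollary 3.4]{CCMM}, and for $K$-classes of varieties with rational singularities \cite{Br02}. Nguyen-Dang and Wang \cite{NW} proved that the support of every Grothendieck polynomial is a g-polymatroid.

The work closest to ours is that of Cid-Ruiz \cite{CR}, who extended this to double Grothendieck polynomials. His rigidity theorem \cite[Theorem 3.2]{CR} is Theorem~\ref{thm_V}(ii) below for rational singularities in characteristic zero. To obtain a g-polymatroid, he checks a compatibility condition between the top and the bottom of the support, using special properties of Grothendieck polynomials. Our Lemma~\ref{lem_key} strengthens rigidity and shows that this compatibility is automatic. It also applies to ACM varieties with arbitrary singularities, in any characteristic.

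\medskip
\noindent\textbf{Outline.}
Section~\ref{sec_prelim} collects background, and Section~\ref{sec_comb} treats the sets $\G_k$. Sections~\ref{sec_upper} and~\ref{sec_lower} bound the top cohomology of $\OO_X(-1,\dots,-1)$ for an arbitrary variety. Section~\ref{sec_V} turns this into information on the $c_\bn$ under a vanishing hypothesis. Theorems~\ref{thmA}--\ref{thmD} are proved in Section~\ref{sec_proofs}.

\section{Preliminaries}\label{sec_prelim}

\noindent\textbf{Notation.}
Vectors are compared componentwise. We write $\bn(J)=\sum_{j\in J}n_j$, $|\bn|=\bn([p])$, $\one_J=\sum_{j\in J}\be_j$ and $\one=\one_{[p]}$. Varieties are integral, but not necessarily geometrically integral. Factors $\PP^0$ are allowed.

\subsection{Polymatroids}
A \emph{polymatroid} is a finite nonempty set $\B\subset\NN^p$ with the symmetric exchange property: if $\ba,\ba'\in\B$ and $a'_j>a_j$, then there is $i$ with $a'_i<a_i$ such that $\ba+\be_j-\be_i$ and $\ba'-\be_j+\be_i$ lie in $\B$. All its points have the same total degree $c$. We put
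\[
\rho(J)=\max_{\ba\in\B}\ba(J),\qquad \gamma(J)=\min_{\ba\in\B}\ba(J)=c-\rho([p]\setminus J),
\]
and we call $J$ \emph{tight} for $\ba$ if $\ba(J)=\rho(J)$. A finite subset of $\NN^p$ is a \emph{g-polymatroid} if its homogenization is a polymatroid. Its maximal elements are then those of largest total degree, and they form a polymatroid.

The following facts are standard; see \cite[Chapter 14]{Fr} and \cite[Chapters 44--49]{Sch}. For (iv), see also \cite[Lemma 2.4]{CR}.

\begin{fact}\label{fact}
Let $\B$ be a polymatroid.
\begin{enumerate}
\item[(i)] The function $\rho$ is submodular. A vector $\bn\in\NN^p$ lies below a point of $\B$ if and only if $\bn(J)\le\rho(J)$ for all $J$. Every chain of subsets is tight for some $\ba\in\B$.
\item[(ii)] For $\ba\in\B$ and $j\in[p]$, the set $\{i\mid\ba+\be_j-\be_i\in\B\}$ contains $j$ and is tight for $\ba$.
\item[(iii)] Given $\bv\le\bw$ in $\ZZ^p$, some $\ba\in\B$ satisfies $\bv\le\ba\le\bw$ if and only if $\bv(J)\le\rho(J)$ and $\bw(J)\ge\gamma(J)$ for all $J$.
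\item[(iv)] Let $f:2^{[p]}\to\ZZ$ be submodular, with $f(\emptyset)=0$ and $f-\rho$ nondecreasing. Then $\{\bn\in\NN^p\mid\gamma(J)\le\bn(J)\le f(J)\text{ for all }J\}$ is a g-polymatroid, and the maximum of $\bn(J)$ on it is $f(J)$.
\item[(v)] (Dilworth truncation.) If $g$ is submodular, then so is $J\mapsto\min\sum_t g(J_t)$, the minimum being over all partitions of $J$ into nonempty sets $J_t$.
\end{enumerate}
\end{fact}

\subsection{Multidegrees and generic linear sections}

\begin{setup}\label{setup}
Let $S=\kk[x_{i,j}\mid i\in[p],\,0\le j\le m_i]$ with $\deg(x_{i,j})=\be_i$. Let $X\subset\PP$ be a variety of dimension $d$ and codimension $c$, with coordinate ring $R=S/\mathfrak P$. We write $(-1)^c\K(X;-\bz)=\sum_\bn\kappa_\bn\bz^\bn$, so that $\kappa_\bn=(-1)^{|\bn|-c}c_\bn$.
\end{setup}

Expanding the Hilbert series $\sum_\bn c_\bn\prod_i(1-t_i)^{n_i-m_i-1}$ of $R$ gives
\begin{equation}\label{eq_hilb}
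\chi\big(X,\OO_X(\bt)\big)=\sum_{\bn\le\bm}c_\bn\prod_{i=1}^p\binom{t_i+m_i-n_i}{m_i-n_i}.
\end{equation}
Every $\ba\in\B$ satisfies $\ba\le\bm$. The number $c_\ba$ is the multidegree of type $\bm-\ba$, that is, the intersection number on $X$ of $m_i-a_i$ copies of $\OO(\be_i)$ for each $i$. By \cite[Theorem A and Proposition 5.1]{CCLMZ}, $\B$ is a polymatroid with $\gamma(J)=\codim_J(X,\PP)$. So our two uses of $\rho$ agree.

The \emph{generic hyperplane section} of $X$ in the $i$-th factor is the Cartier divisor $\sum_j y_jx_{i,j}=0$ on $X_\LL$, where $\LL=\kk(y_0,\dots,y_{m_i})$. For $\mathbf 0\le\bw\le\bm$, let $X[\bw]\subset\PP^{w_1}\times\cdots\times\PP^{w_p}$ be the result of taking $m_i-w_i$ successive generic hyperplane sections in the $i$-th factor, for each $i$.

\begin{lemma}\label{lem_sections}
If no point of $\B$ lies below $\bw$, then $X[\bw]=\emptyset$ and $c_\bw=0$. Otherwise $X[\bw]$ is a variety of codimension $c$, its generic point maps to that of $X$, and $c_\bn(X[\bw])=c_\bn(X)$ for all $\bn\le\bw$.
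\end{lemma}

\begin{proof}
The hypersurface $\sum_jy_jx_{i,j}=0$ in $X\times\mathbb A^{m_i+1}$ is a vector bundle over $X$, and the generic hyperplane section is its generic fiber over $\mathbb A^{m_i+1}$. So this section is either empty, or integral with generic point over that of $X$. Taking the section replaces the Hilbert polynomial $P(\bt)$ by $P(\bt)-P(\bt-\be_i)$. Hence the Hilbert polynomial of $X[\bw]$ is the right side of \eqref{eq_hilb} with $\bw$ in place of $\bm$. Since every variety has a positive multidegree, all the claims follow.
\end{proof}

\subsection{An example}\label{sec_example}
Let $\kk$ be algebraically closed, and let $f_0,f_1,f_2$ be general bilinear forms on $\PP^2\times\PP^2$. The graph $X\subset(\PP^2)^3$ of the map $(f_0:f_1:f_2)$ is the blow-up along a smooth curve, so it is smooth. As the $f_i$ form a regular sequence, its ideal is
\[
I_2\begin{pmatrix}f_0&f_1&f_2\\ x_{3,0}&x_{3,1}&x_{3,2}\end{pmatrix}.
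\]
By the Hilbert--Burch theorem $X$ is ACM, with three equations of degree $(1,1,1)$ and two syzygies of degrees $(2,2,1)$ and $(1,1,2)$. With $Z=z_1+z_2+z_1z_2$, this gives
\[
\K(X;-\bz)=Z^2+Zz_3+z_3^2+Z^2z_3+Zz_3^2 .
\]
The part of degree two is $z_1^2+2z_1z_2+z_2^2+z_1z_3+z_2z_3+z_3^2$.

\section{Stalactites and generalized polymatroids}\label{sec_comb}

In this section $\B$ is any polymatroid. We define $A(\ba)$ and $\St_\ba$ by \eqref{eq_st}, and $\G_k$ by the inequalities $\gamma(J)\le\bn(J)\le\rho(J)+k|J|-1$ for $J\neq\emptyset$.

\begin{proposition}\label{prop_G}
Let $k\ge1$.
\begin{enumerate}
\item[(i)] $\G_k$ is a g-polymatroid, and the maximum of $\bn(J)$ on it is
\[
f_k(J)=\min_{J=J_1\sqcup\cdots\sqcup J_r}\ \sum_{t=1}^r\big(\rho(J_t)+k|J_t|-1\big)\qquad(\text{all }J_t\ne\emptyset).
\]
\item[(ii)] $\supp(u^{k-1}\St_\ba)\subseteq\G_k$ for all $\ba\in\B$.
\item[(iii)] $\G_1=\bigcup_{\ba\in\B}\supp(\St_\ba)$.
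\end{enumerate}
\end{proposition}

\begin{proof}
(i) The upper inequalities defining $\G_k$ are equivalent to $\bn(J)\le f_k(J)$ for all $J$. By Fact~\ref{fact}(iv) and (v), it suffices to show that $f_k-\rho$ is nondecreasing. Let $i\notin J$, take an optimal partition of $J\cup\{i\}$, and let $J_1$ be the part containing $i$. Deleting $i$ gives a partition of $J$ and lowers the sum by at least $\rho(J_1)-\rho(J_1\setminus\{i\})$. By submodularity, this is at least $\rho(J\cup\{i\})-\rho(J)$.

(ii) A point $\bn$ of the support satisfies $\ba\le\bn\le\ba+\one_{A(\ba)}+(k-1)\one$. So it suffices to show that $\ba(J)+|J\cap A(\ba)|\le\rho(J)+|J|-1$. This is clear if $J$ is not tight. If $J$ is tight, then $j=\max J$ is not in $A(\ba)$, since $\ba+\be_j-\be_i$ with $i>j$ exceeds $\rho(J)$ on $J$.

(iii) One inclusion is (ii). Let $\bn\in\G_1$. By Fact~\ref{fact}(iii), there are points $\ba\in\B$ with $\bn-\one\le\ba\le\bn$; take the lexicographically smallest. We must show that $a_j=n_j-1$ implies $j\in A(\ba)$. The set $J=\{i\mid\ba+\be_j-\be_i\in\B\}$ is tight, so $\bn(J)\le\ba(J)+|J|-1$. Hence $a_i=n_i$ for some $i\in J$, and $i\ne j$. The point $\ba+\be_j-\be_i\in\B$ again lies between $\bn-\one$ and $\bn$, so $i>j$ by the choice of $\ba$.
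\end{proof}

Part (i) of the next lemma is the property behind the lexicographic shelling of \cite[Lemma 6.8]{CCMM}.

\begin{lemma}\label{lem_lex}
Let $\ba\in\B$.
\begin{enumerate}
\item[(i)] If $\ba'\in\B$ is lexicographically larger than $\ba$, then $a'_j>a_j$ for some $j\in A(\ba)$.
\item[(ii)] If $\ba\le\bn$, then the coefficient of $\bz^\bn$ in $u^k\St_\ba$ does not change when $\B$ is replaced by $\{\ba'\in\B\mid\ba'\le\bn\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply symmetric exchange at the first index $j$ where $\ba'$ and $\ba$ differ. In (ii), the replacement only removes from $A(\ba)$ the indices with $a_j=n_j$, and their factors $1+z_j$ do not affect the coefficient.
\end{proof}

\section{Generic initial ideals and the upper bound}\label{sec_upper}

In this section and the next, $X$ is an arbitrary variety as in Setup~\ref{setup}. We write $[\bz^\bm]g$ for the coefficient of $\bz^\bm$ in $g$. When $\delta>1$, the generic initial ideal of $X$ is not reduced and need not be Cohen-Macaulay. We filter it one layer of multiplicity at a time, and we keep track of the top cohomology only.

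\begin{proposition}\label{prop_upper}
We have $h^d\big(X,\OO_X(-\one)\big)\le[\bz^\bm]\sum_{\ba\in\B}\sum_{k=0}^{c_\ba-1}u^k\St_\ba$.
\end{proposition}

\begin{proof}
After a purely transcendental extension, we may assume that $\kk$ is infinite. For a finitely generated graded $S$-module $M$ of codimension at least $c$, put $h(M)=h^d(\PP,\widetilde M(-\one))$. The support of $\widetilde M$ has dimension at most $d$. Thus $h$ is subadditive on short exact sequences, and it vanishes on modules of codimension greater than $c$.

Let $I$ be a multigraded generic initial ideal of $\mathfrak P$. By semicontinuity, $h(R)\le h(S/I)$. The ideal $I$ is monomial and Borel-fixed, so its associated primes have the form $\pp_\ba=(x_{i,j}\mid j<a_i)$; see \cite[Remark 6.4]{CCMM}. Multidegrees are additive and are preserved by Gr\"obner degeneration. Hence $I$ has exactly one primary component $Q_\ba$ of codimension $c$ for each $\ba\in\B$, with radical $\pp_\ba$ and multiplicity $c_\ba$, and no others of that codimension. Therefore
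\[
h(R)\le h\Big(S\big/\textstyle\bigcap_{\ba\in\B}Q_\ba\Big).
\]

Exactly $c_\ba$ monomials in the variables of $\pp_\ba$ lie outside $Q_\ba$. List them by nondecreasing total degree as $\mu_{\ba,0},\dots,\mu_{\ba,c_\ba-1}$. Every initial segment of this list is closed under taking divisors, so $\mu_{\ba,k}$ has total degree at most $k$. Let $Q_{\ba,k}$ be generated by all monomials in the variables of $\pp_\ba$ other than $\mu_{\ba,0},\dots,\mu_{\ba,k-1}$. Then
\[
Q_{\ba,0}=S,\qquad Q_{\ba,c_\ba}=Q_\ba,\qquad\pp_\ba^k\subseteq Q_{\ba,k},
\]
and $Q_{\ba,k}/Q_{\ba,k+1}$ is a free $S/\pp_\ba$-module with basis $\mu_{\ba,k}$.

Order the pairs $(k,\ba)$ with $0\le k<c_\ba$ as follows: $(k',\ba')\prec(k,\ba)$ if $k'<k$, or if $k'=k$ and $\ba'$ is lexicographically larger than $\ba$. Put
\[
I_{k,\ba}=\bigcap_{(k',\ba')\prec(k,\ba)}Q_{\ba',k'+1},\qquad
N_{k,\ba}=\frac{I_{k,\ba}}{I_{k,\ba}\cap Q_{\ba,k+1}}\;\subseteq\;\frac{Q_{\ba,k}}{Q_{\ba,k+1}} .
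\]
The $N_{k,\ba}$ are the successive quotients of a filtration of $S/\bigcap Q_\ba$, so $h(R)\le\sum h(N_{k,\ba})$.

Fix $(k,\ba)$ and let $\bb=k\one+\one_{A(\ba)}$. We have $\deg(\mu_{\ba,k})\le\bb$. So we can multiply $\mu_{\ba,k}$ by powers of the variables $x_{1,a_1},\dots,x_{p,a_p}$ to obtain a monomial $\nu$ of degree exactly $\bb$. These variables are not in $\pp_\ba$, and so $\nu\in Q_{\ba,k}\setminus Q_{\ba,k+1}$.

We claim that $\nu\in I_{k,\ba}$. Let $(k',\ba')\prec(k,\ba)$. If $\ba'=\ba$, then $\nu\in Q_{\ba,k}\subseteq Q_{\ba,k'+1}$. Otherwise choose $j$ with $a'_j>a_j$; when $k'=k$, choose it in $A(\ba)$ by Lemma~\ref{lem_lex}(i). In both cases $b_j\ge k'+1$. The variables of degree $\be_j$ in $\nu$ are among $x_{j,0},\dots,x_{j,a_j}$, all of which lie in $\pp_{\ba'}$. Hence $\nu\in\pp_{\ba'}^{b_j}\subseteq Q_{\ba',k'+1}$, which proves the claim.

It follows that $\nu$ generates a copy of $(S/\pp_\ba)(-\bb)$ in $N_{k,\ba}$, with quotient of codimension greater than $c$. Thus
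\[
h(N_{k,\ba})\le h^d\Big(\prod_j\PP^{m_j-a_j},\OO(-\bb-\one)\Big)=\prod_j\binom{b_j}{m_j-a_j}=[\bz^\bm]\,u^k\St_\ba .
\]
Summing over $(k,\ba)$ finishes the proof.
\end{proof}

\section{Alterations and the lower bound}\label{sec_lower}

The lower bound is modeled on deletion and contraction for the M\"obius invariant of a matroid. Deleting a factor produces line bundles that are not ample. To handle them in every characteristic, we count only the cohomology classes that survive on all alterations. This device is borrowed from \cite{Bh,BST}.

An \emph{alteration} is a surjective, generically finite morphism of projective varieties. We omit pullbacks of line bundles from the notation.

\begin{theorem}[Kawamata--Viehweg, Bhatt]\label{thm_kill}
Let $Y$ be a projective variety over a field, $M$ a semiample and big line bundle on $Y$, and $i<\dim(Y)$. Then the map $\HH^i(Y,M^{-1})\to\HH^i(Y',M^{-1})$ is zero for some alteration $Y'\to Y$.
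\end{theorem}

In characteristic zero, take a resolution and apply Kawamata--Viehweg vanishing. In positive characteristic, a finite cover suffices by \cite[Proposition 7.3]{Bh}.

\begin{definition}
For a line bundle $M$ on a projective variety $Y$ of dimension $e$, let $\eta(Y,M)$ be the minimum of the ranks of the maps $\HH^e(Y,M^{-1})\to\HH^e(Y',M^{-1})$, over all alterations $Y'\to Y$.
\end{definition}

A purely transcendental field extension $\LL$ takes alterations to alterations and preserves ranks. Thus $\eta(Y,M)\ge\eta(Y_\LL,M)$.

\begin{lemma}\label{lem_eta}
If $M$ is semiample and big, and $H\subset Y$ is an integral effective Cartier divisor, then $\eta(Y,M(H))\ge\eta(Y,M)+\eta(H,M)$.
\end{lemma}

\begin{proof}
Let $Y_1\to Y$ be an alteration, and let $H_1$ be the pullback of $H$. We have a commutative diagram with exact rows
\[
\begin{CD}
\HH^{e-1}(H,M^{-1})@>\partial>>\HH^e(Y,M^{-1}(-H))@>>>\HH^e(Y,M^{-1})@>>>0\\
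@V\alpha VV@V\beta VV@V\theta VV\\
\HH^{e-1}(H_1,M^{-1})@>>>\HH^e(Y_1,M^{-1}(-H_1))@>>>\HH^e(Y_1,M^{-1})@>>>0.
\end{CD}
\]
The image of $\beta$ surjects onto the image of $\theta$, and the kernel of this surjection contains the image of $\beta\partial$. So $\rank\beta\ge\eta(Y,M)+\rank(\beta\partial)$.

By Theorem~\ref{thm_kill}, choose an alteration $Y_2\to Y_1$ that kills $\HH^{e-1}(Y_1,M^{-1})$. Let $H'$ be a reduced irreducible component of the preimage of $H$ in $Y_2$ that maps onto $H$. It is an alteration of $H$. If $\beta\partial(\xi)=0$, then $\alpha(\xi)$ is the restriction of a class in $\HH^{e-1}(Y_1,M^{-1})$, and so $\xi$ pulls back to zero on $H'$. Therefore $\rank(\beta\partial)\ge\eta(H,M)$.
\end{proof}

\begin{proposition}\label{prop_lower}
We have $h^d\big(X,\OO_X(-\one)\big)\ge[\bz^\bm]\sum_{\ba\in\B}c_\ba\St_\ba$.
\end{proposition}

\begin{proof}
Let $Y$ be a subvariety of a product of $p$ projective spaces, over any field. Put $L_i=\OO_Y(\be_i)$ and $M_s=L_s\otimes\cdots\otimes L_p$, and write $L_T$ for the intersection product of the $L_j$ with $j\in T$. Call $T\subseteq[p]$ \emph{good} for $Y$ if $|T|=\dim(Y)$ and, for each $j\in T$, there is $i>j$ with $(L_{T\setminus\{j\}}\cdot L_i)_Y>0$. Let $N_s(Y)$ be the sum of the numbers $(L_T)_Y$ over the good sets $T\subseteq\{s,\dots,p\}$.

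The monomial $\bz^\bm$ occurs in $\St_\ba$ exactly when $\bm-\ba=\one_T$ with $T\subseteq A(\ba)$, and this says that $T$ is good for $X$. So the right side of the proposition is $N_1(X)$. It suffices to prove
\[
\eta(Y,M_s)\ge N_s(Y)\qquad\text{for all $Y$ and all }1\le s\le p+1,
\]
which we do by descending induction on $s$.

If $\dim(Y)=0$, both sides equal the degree of the point $Y$. So assume $\dim(Y)\ge1$ and $N_s(Y)>0$; in particular $s\le p$. Take a good set $T\subseteq\{s,\dots,p\}$ with $(L_T)_Y>0$. Either $s\notin T$, or $s$ can be traded for a larger index. In both cases some intersection number of $L_{s+1},\dots,L_p$ is positive. Hence the globally generated bundle $M_{s+1}$ is big.

Let $H\subset Y_\LL$ be the generic hyperplane section in the $s$-th factor. If $H=\emptyset$, then $L_s$ is trivial on $Y_\LL$ and $N_s(Y)=N_{s+1}(Y_\LL)$, so we are done by induction. Otherwise $H$ is integral. The good sets avoiding $s$ contribute $N_{s+1}(Y_\LL)$. If a good set $T$ contains $s$, then $T\setminus\{s\}$ is good for $H$, with the same intersection number. By Lemma~\ref{lem_eta} and induction,
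\[
\eta(Y,M_s)\ge\eta(Y_\LL,M_{s+1})+\eta(H,M_{s+1})\ge N_{s+1}(Y_\LL)+N_{s+1}(H)\ge N_s(Y).\qedhere
\]
\end{proof}

\section{Results on varieties with Kodaira vanishing}\label{sec_V}

We keep Setup~\ref{setup}. The hypotheses of Theorems~\ref{thmA} and~\ref{thmC} have the following common consequence.

\begin{definition}
We say that $X$ \emph{satisfies} (V) if the scheme $X$ is Cohen-Macaulay and $\HH^i(X,\OO_X(-\bb))=0$ for all $i<d$ and $\bb\ge\one$.
\end{definition}

\begin{lemma}\label{lem_V}
ACM varieties satisfy {\rm(V)}, and so do varieties with rational singularities in characteristic zero. If $X$ satisfies {\rm(V)}, then so does every nonempty $X[\bw]$.
\end{lemma}

\begin{proof}
If $X$ is ACM, then $X$ is Cohen-Macaulay, and $\OO_X(-\bb)$ has a resolution of length $c$ by sums of bundles $\OO_\PP(-\bs)$ with $\bs\ge\one$. By the K\"unneth formula, these have cohomology only in degree $|\bm|$. So $\OO_X(-\bb)$ has none below degree $|\bm|-c=d$.

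Rational singularities are Cohen-Macaulay, and the vanishing follows from the Kawamata--Viehweg theorem on a resolution, as in \cite{Br02}. Finally, a generic hyperplane section $H$ is a Cartier divisor, and it inherits (V) from the sequence $0\to\OO_{X_\LL}(-\bb-\be_i)\to\OO_{X_\LL}(-\bb)\to\OO_H(-\bb)\to0$.
\end{proof}

If $X$ satisfies (V), then Serre duality and \eqref{eq_hilb} give, for $\bb\ge\one$,
\begin{equation}\label{eq_omega}
h^0\big(X,\omega_X(\bb)\big)=h^d\big(X,\OO_X(-\bb)\big)=\sum_{\bn\le\bm}\kappa_\bn\prod_{i=1}^p\binom{b_i-1}{m_i-n_i}.
\end{equation}
Applying this to a nonempty $X[\bn]$ with $\bb=\one$, we get
\begin{equation}\label{eq_kappa}
\kappa_\bn=h^{|\bn|-c}\big(X[\bn],\OO(-\one)\big).
\end{equation}
Together with Lemma~\ref{lem_sections}, this shows that $\kappa_\bn\ge0$ for all $\bn\le\bm$.

\begin{lemma}\label{lem_key}
Suppose that $X$ satisfies {\rm(V)}. Let $\bn\in\Su(X)$, and let $\bw\le\bm$ lie above a point of $\B$. Then there is $\bn'\in\Su(X)$ with $\min\{\bn,\bw\}\le\bn'\le\bw$.
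\end{lemma}

\begin{proof}
By \eqref{eq_omega}, the sheaf $\omega_X(\bm-\bn+\one)$ has a nonzero section. As $\omega_X$ is torsion-free, this section is nonzero at the generic point. By Lemma~\ref{lem_sections}, its pullback to $X[\bw]$ is nonzero. By adjunction, the pullback is a section of $\omega_{X[\bw]}(\bw-\bn+\one)$. Multiplying by linear forms, we obtain a nonzero section of $\omega_{X[\bw]}(\max\{\bw-\bn,\mathbf 0\}+\one)$. Now \eqref{eq_omega} for $X[\bw]$ yields $\bn'\le\bw$ with $\kappa_{\bn'}>0$ and $\bw-\bn'\le\max\{\bw-\bn,\mathbf 0\}$.
\end{proof}

\begin{theorem}\label{thm_V}
Suppose that $X$ satisfies {\rm(V)}, and let $\mathscr M$ be the set of maximal elements of $\Su(X)$.
\begin{enumerate}
\item[(i)] The inequalities \eqref{eq_main} hold for the coefficients with $\bn\le\bm$, and $\G_1\subseteq\Su(X)\subseteq\G_\delta$.
\item[(ii)] $\bn\in\Su(X)$ if and only if $\bn(J)\ge\gamma(J)$ for all $J$ and $\bn$ lies below a point of $\mathscr M$.
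\item[(iii)] $\Su(X)$ is a g-polymatroid if and only if $\mathscr M$ is a polymatroid.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If no point of $\B$ lies below $\bn$, then all three coefficients vanish. Otherwise, apply Propositions~\ref{prop_upper} and~\ref{prop_lower} to $X[\bn]$, whose positive multidegrees are the $c_\ba$ with $\ba\in\B$ and $\ba\le\bn$. By \eqref{eq_kappa} and Lemma~\ref{lem_lex}(ii), this gives the inequalities for the coefficient of $\bz^\bn$. Every $\bn\in\G_1$ has $n_i\le\rho(\{i\})\le m_i$, so the inclusions follow from Proposition~\ref{prop_G}.

(ii) By Fact~\ref{fact}(iii), the inequalities say that $\bn$ lies above a point of $\B$. They are necessary by Lemma~\ref{lem_sections}. Conversely, if they hold and $\bn\le\bs\in\mathscr M$, apply Lemma~\ref{lem_key} to $\bs$ with $\bw=\bn$.

(iii) The maximal elements of a g-polymatroid form a polymatroid. Conversely, suppose that $\mathscr M$ is a polymatroid, and put $f(J)=\max\{\bn(J)\mid\bn\in\Su(X)\}$. By (ii) and Fact~\ref{fact}(i), $f$ is submodular and $\Su(X)$ is defined by $\gamma(J)\le\bn(J)\le f(J)$. By Fact~\ref{fact}(iv), it remains to show that $f-\rho$ is nondecreasing.

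Let $i\notin J$. Choose $\bn\in\Su(X)$ with $\bn(J)=f(J)$, and choose $\ba\in\B$ for which $J$ and $J\cup\{i\}$ are tight. Let $\bw$ agree with $\bm$ on $J$ and with $\ba$ outside $J$. Lemma~\ref{lem_key} gives $\bn'\in\Su(X)$ with $\bn'\ge\bn$ on $J$ and $\bn'\le\ba$ outside $J$. Since
\[
\bn'([p]\setminus J)\ge\gamma([p]\setminus J)=\ba([p]\setminus J),
\]
we have $\bn'=\ba$ outside $J$. Therefore $f(J\cup\{i\})\ge f(J)+a_i=f(J)+\rho(J\cup\{i\})-\rho(J)$.
\end{proof}

\section{Proofs of main results}\label{sec_proofs}

\subsection{Arithmetically Cohen-Macaulay varieties}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
Adjoining variables to $S$ keeps $\mathfrak P$ prime and does not change its Betti numbers. So it does not change $\K(X;\bz)$, $\B$, $\gamma$, $\rho$ or $\Sigma$. We may thus assume that $\bm$ is so large that $\supp(\K(X;\bz))=\Su(X)$. Theorem~\ref{thmA} now follows from Lemma~\ref{lem_V}, Theorem~\ref{thm_V}(i) and Proposition~\ref{prop_G}(i).

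Theorem~\ref{thmB} follows from Theorem~\ref{thm_V} once we show that $\mathscr M=\Sigma$. Let $F_\bullet$ be the minimal free resolution of $R$. It has length $c$, and its dual is again a minimal resolution. Hence, for $i<c$, no basis element of $F_i^*$ maps to zero, and every shift of $F_i$ lies strictly below a shift of $F_{i+1}$.

So all shifts lie below points of $\Sigma$, and the points of $\Sigma$ occur only in $F_c$. They are therefore the maximal exponents in the numerator of the Hilbert series. The substitution $t_i=1-z_i$ preserves maximal exponents, which gives $\mathscr M=\Sigma$. If $R$ is Gorenstein, then $\Sigma$ is a single point, hence a polymatroid.
\end{proof}

\begin{corollary}\label{cor_reg}
If $X$ is ACM, then $f_1([p])-c\le\reg(R)\le\delta p-1$. If $X$ is multiplicity-free, then $\supp(\K(X;\bz))=\G_1$, and the numbers of {\rm\cite[Theorem A]{CCMM}} are
\[
b_J(X,\PP)=\min_{J=J_1\sqcup\cdots\sqcup J_r}\ \sum_{t=1}^r\big(c-\codim_{[p]\setminus J_t}(X,\PP)+|J_t|-1\big).
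\]
\end{corollary}

\begin{proof}
Since $R$ is Cohen-Macaulay, $c+\reg(R)=\max_{\bs\in\Sigma}|\bs|$, which is the degree of $\K(X;\bz)$. Multiplicity-free varieties are ACM over any field (\cite{Br03}, \cite[Theorem 6.5]{CCMM}). For them, $b_J(X,\PP)$ is the maximum of $\bn(J)$ on the support \cite[\S7.1]{CCMM}. Now apply Theorem~\ref{thmA} and Proposition~\ref{prop_G}(i).
\end{proof}

\begin{remark}\label{rem_std}
Theorems~\ref{thmA} and~\ref{thmB} extend to Cohen-Macaulay primes in polynomial rings whose variables have arbitrary nonzero degrees in $\NN^p$, with $\gamma(J)$ in place of $\codim_J(X,\PP)$. As in \cite[Proposition 4.1]{CR}, replace each variable by a sum of two square-free monomials of the same degree, using pairwise disjoint sets of new standard graded variables. This map is faithfully flat with geometrically integral fibers, so it preserves primeness and minimal resolutions. After adjoining one more variable of each degree $\be_i$, the resulting prime defines an ACM variety.
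\end{remark}

\subsection{Varieties with rational singularities}
Here $\kk$ is algebraically closed of characteristic zero, and we write line bundles additively. The next lemma is analogous to the characterization of lattice polytopes of mixed degree zero in \cite{Ni}.

\begin{lemma}\label{lem_adj}
Let $M_1,\dots,M_e$ be globally generated line bundles on a smooth projective variety $Y$ of dimension $e\ge1$. For $T\subseteq[e]$, let $r(T)$ be the dimension of the image of the morphism $\varphi_T$ defined by the $M_t$ with $t\in T$. Suppose that $r(T)\ge\min\{|T|+1,e\}$ for all $T\ne\emptyset$. Then $\HH^0(Y,K_Y+M_1+\cdots+M_e)=0$ if and only if $(M_1\cdots M_e)=1$.
\end{lemma}

\begin{proof}
On a curve of genus $g$ we have $h^0(K_Y+M_1)=g-1+\deg M_1$, and a globally generated bundle of degree one forces $g=0$. This settles $e=1$.

Let $e\ge2$. By Bertini's theorem, a general $H\in|M_e|$ is smooth and irreducible. Let $\emptyset\ne T\subseteq[e-1]$. If $r(T\cup\{e\})>r(T)$, then $H$ meets the general fibers of $\varphi_T$, so $\dim\varphi_T(H)=r(T)$. In any case $\dim\varphi_T(H)\ge r(T)-1$, since $H$ meets the open set where the fibers have minimal dimension. Thus
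\[
\dim\varphi_T(H)\ge\min\{r(T),\,r(T\cup\{e\})-1\}\ge\min\{|T|+1,\,e-1\},
\]
and $H$ inherits the hypothesis.

The bundle $M'=M_1+\cdots+M_{e-1}$ is nef and big. By Kawamata--Viehweg vanishing, $\HH^0(Y,K_Y+M'+M_e)\to\HH^0(H,K_H+M')$ is surjective. A nonzero section stays nonzero on a general $H$, so one space vanishes if and only if the other does. We conclude by induction on $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Parts (i) and (ii) follow from Lemma~\ref{lem_V} and Theorem~\ref{thm_V}.

For (iii), note that $d_J=\bm(J)-\rho(J)$. So $\bn$ violates the upper inequality of $\G_1$ for $J$ exactly when $(\bm-\bn+\one)(J)\le d_J$. By (i), $\Su(X)\neq\G_1$ if and only if some point of $\Su(X)$ violates one of these inequalities.

Let $\widetilde X\to X$ be a resolution, let $L_i$ be the pullback of $\OO(\be_i)$, and write $L^\bb=\sum b_iL_i$. As the singularities are rational, $h^0(X,\omega_X(\bb))=h^0(\widetilde X,K_{\widetilde X}+L^\bb)$. Let $Y_J$ be a general fiber of the Stein factorization of $\widetilde X\to\Pi_{[p]\setminus J}(X)$. It is smooth and birational onto $F_J$. On it, $K_{\widetilde X}$ restricts to $K_{Y_J}$, and $L_i$ is trivial for $i\notin J$.

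We claim that $\Su(X)\neq\G_1$ if and only if $\HH^0(Y_J,K_{Y_J}+L^\bb)\ne0$ for some $J$ and some critical $\bb\in\ZZ_{\ge1}^J$.

Suppose that $\bn\in\Su(X)\setminus\G_1$, and choose a minimal $J$ whose inequality is violated by $\bn$. By \eqref{eq_omega}, $K_{\widetilde X}+L^{\bm-\bn+\one}$ has a nonzero section, and it stays nonzero on $Y_J$. Restrict $\bm-\bn+\one$ to $J$, and raise one entry until the sum is $d_J$. The result $\bb$ is critical by the minimality of $J$, and $K_{Y_J}+L^\bb$ has a nonzero section.

Conversely, suppose that $\bb$ is critical and $K_{Y_J}+L^\bb$ has a nonzero section. Then the pushforward of $K_{\widetilde X}+L^\bb$ to $\Pi_{[p]\setminus J}(X)$ is nonzero. Extending $\bb$ by large entries outside $J$, we get $\bb'\ge\one$ with $h^0(X,\omega_X(\bb'))>0$. By \eqref{eq_omega}, some $\bn\in\Su(X)$ has $\bm-\bn+\one\le\bb'$, and it violates the inequality for $J$. This proves the claim.

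Finally, let $\bb\in\ZZ^J_{\ge1}$ be critical. For $\emptyset\ne I\subsetneq J$ we have
\[
\dim\Pi_I(F_J)=d_J-d_{J\setminus I}\ge\bb(J)-\bb(J\setminus I)+1=\bb(I)+1 .
\]
So Lemma~\ref{lem_adj} applies to $Y_J$ with $b_j$ copies of each $L_j$. It shows that $\HH^0(Y_J,K_{Y_J}+L^\bb)$ vanishes exactly when the multidegree of $F_J$ of type $\bb$ is $1$.
\end{proof}

\subsection{Sharpness and counterexamples}

\begin{proof}[Proof of Theorem~\ref{thmD}]
(i) Let $X$ be an irreducible hypersurface of degree $(\delta,\dots,\delta)$. Then $\B=\{\be_1,\dots,\be_p\}$ and $\sum_\ba\St_\ba=\sum_iz_i\prod_{j<i}(1+z_j)=u-1$. So
\[
-\K(X;-\bz)=u^\delta-1=(1+u+\cdots+u^{\delta-1})(u-1)
\]
attains the upper bound. The support is $\G_\delta$, and $\reg(R)=\delta p-1$.

Now let $X\subset\PP^\delta\times\PP^1$ be the graph of a rational normal curve. Its coordinate ring is that of a rational normal scroll, so $X$ is ACM. Its Hilbert function is $(v_1,v_2)\mapsto\delta v_1+v_2+1$, which gives
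\[
(-1)^\delta\K(X;-\bz)=z_1^\delta+\delta z_1^{\delta-1}z_2(1+z_1).
\]
This is the lower bound, and the support is $\G_1$.

(ii) In \S\ref{sec_example}, the maximal elements $(2,2,1)$ and $(1,1,2)$ of the support have different total degrees.

(iii) Let $\bv_1,\dots,\bv_r$ be the antichain, translated so that it avoids $\mathbf 0$, and put $\bv=\sum_i\bv_i$. Take an $r\times(r+1)$ matrix of variables whose $i$-th row has degree $\bv_i$. Its maximal minors generate a Cohen-Macaulay prime of codimension two, with syzygies in the degrees $\bv+\bv_i$. Now apply Remark~\ref{rem_std} and Theorem~\ref{thmB}.

(iv) Let $T=\kk[w_1,\dots,w_N,x_0,x_1,y_0,y_1]$ and $q=x_0x_1-y_0y_1$. Let $X\subset\PP^{N+1}\times\PP^{N+1}$ be the closure of the image of the quadric $V(q)$ under the map $((w:x),(w:y))$.

The piece $R_{(a,b)}$ is the image in $T/(q)$ of the space of forms of degree $a+b$ with $x$-degree at most $a$ and $y$-degree at most $b$. A multiple $qg$ of degree $a+b$ lies in this space exactly when $g$ has $x$-degree at most $a-2$ and $y$-degree at most $b-2$. Writing $(1-t)^{-N}=\sum_k\phi_kt^k$, the Hilbert series of $R$ is therefore
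\[
\frac{1}{(1-t_1)^2(1-t_2)^2}\sum_{i,j\ge0}\big(\phi_{i+j}-t_1^2t_2^2\,\phi_{i+j+2}\big)t_1^it_2^j .
\]
We sum this using $\sum_{i+j=k}t_1^it_2^j=(t_1^{k+1}-t_2^{k+1})/(t_1-t_2)$. With $t_i=1-z_i$ and $h_k=\sum_{i+j=k}z_1^iz_2^j$, we find
\begin{align*}
\K(X;\bz)&=\frac{t_1(1-t_2^2)z_2^N-t_2(1-t_1^2)z_1^N}{t_1-t_2}-t_1t_2z_1^Nz_2^N\\
&=2h_N-h_{N+1}-2z_1z_2h_{N-1}+z_1z_2h_N-(1-z_1)(1-z_2)z_1^Nz_2^N .
\end{align*}
The lowest part is $2h_N$, so $c=N$ and every positive multidegree equals $2$. The total degrees of the terms are as stated.
\end{proof}

\begin{remark}
Taking $\bv_1=(2,0)$ and $\bv_2=(0,2)$ in (iii) gives a support that contains $(4,2)$ and $(2,4)$ but not $(3,3)$. So the Newton polytope of $\K(X;\bz)$ need not be saturated for an ACM variety. In (iv), the support and $\Su(X)$ contain $(N,N)$, whereas $\G_k$ lies in total degree at most $N+2k-1$. Thus, for arbitrary varieties, no set $\G_k$ with $k$ depending only on $\delta$ and $p$ can serve as an upper bound.
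\end{remark}

\begin{thebibliography}{99}

\bibitem{Bh} B.~Bhatt, \emph{Derived splinters in positive characteristic}, Compos. Math. 148 (2012), 1757--1786.

\bibitem{BST} M.~Blickle, K.~Schwede and K.~Tucker, \emph{$F$-singularities via alterations}, Amer. J. Math. 137 (2015), 61--109.

\bibitem{Br02} M.~Brion, \emph{Positivity in the Grothendieck group of complex flag varieties}, J. Algebra 258 (2002), 137--159.

\bibitem{Br03} M.~Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. 331 (2003), 13--23.

\bibitem{CCLMZ} F.~Castillo, Y.~Cid-Ruiz, B.~Li, J.~Monta\~no and N.~Zhang, \emph{When are multidegrees positive?}, Adv. Math. 374 (2020), 107382.

\bibitem{CCMM} F.~Castillo, Y.~Cid-Ruiz, F.~Mohammadi and J.~Monta\~no, \emph{$K$-polynomials of multiplicity-free varieties}, arXiv:2212.13091.

\bibitem{CR} Y.~Cid-Ruiz, \emph{On the support of double Grothendieck polynomials}, arXiv:2609.30675.

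\bibitem{CMS} Y.~Cid-Ruiz, J.~P.~Matherne and A.~Shapiro, \emph{Syzygies of polymatroidal ideals}, arXiv:2507.13153.

\bibitem{EL} C.~Eur and M.~Larson, \emph{$K$-theoretic positivity for matroids}, arXiv:2311.11996.

\bibitem{Fr} A.~Frank, \emph{Connections in combinatorial optimization}, Oxford University Press, 2011.

\bibitem{Kn} A.~Knutson, \emph{Frobenius splitting and M\"obius inversion}, preprint, 2009.

\bibitem{NW} K.-H.~Nguyen-Dang and Z.~Wang, \emph{Chern flow and Chern moment algebras}, arXiv:2609.02850.

\bibitem{Ni} B.~Nill, \emph{The mixed degree of families of lattice polytopes}, Ann. Comb. 24 (2020), 203--216.

\bibitem{Sch} A.~Schrijver, \emph{Combinatorial optimization: polyhedra and efficiency}, Springer, 2003.

\end{thebibliography}

\end{document}
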